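\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Dcal}{\mathcal D}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the moment formula for\\ infinite dimensional polynomial processes}
\author{Claude}
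\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the dual moment formula of Cuchiero and Svaluto-Ferro for polynomial processes on a Banach space. It consists of one pathwise identity, one exchange of integrals and the fundamental theorem of calculus, and it appeals to no duality theorem. The integrability condition in the original statement is not sufficient. We prove the formula under a corrected condition, which holds under each of the practical criteria of the original paper, and show by two examples that neither part of it can be dropped.
\end{abstract}

\section{Introduction}

Polynomial processes, introduced in finite dimensions by \cite{CKT}, owe their usefulness to the \emph{moment formula}: the conditional expectation of a polynomial is found by solving a linear ODE for its coefficients. \cite{CLS} obtained such a formula for probability measure-valued diffusions, and \cite{CS} extended it to an arbitrary Banach space. Their \emph{dual moment formula} (Theorem~3.4; all references are to the arXiv version) underlies their computation of VIX moments in rough volatility models. Related formulas have since been derived for signature SDEs and holomorphic jump-diffusions (\cite{CST,CPS}).

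The main goal of this note is to prove the dual moment formula directly. A second goal is to correct its hypotheses, because \emph{the statement as printed is false}. Writing $p_s$ for the polynomial obtained by running the ODE for time $s$, $L$ for the generator and $\lambda$ for the process, the printed integrability condition is
\begin{equation}\label{printed}
\int_0^T\!\!\int_0^T\big|\E[Lp_s(\lambda_u)]\big|\,ds\,du<\infty .
\end{equation}
It does not justify the interchanges of expectation and time integration in the original proof. We move the absolute value inside the expectation and require integrability along the edge $s=0$ as well. In return, only the triangle $s+u\le T$ is involved. The other hypotheses and the conclusion are unchanged. Section~\ref{sec:ex} shows that neither change suffices alone. Our proof also works if one simply grants the steps that the original proof takes for granted (Remark~\ref{rem:strength}).

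Let us outline the argument. The quantity $p_s(\lambda_u)$ can be expanded in $s$ by the ODE, or in $u$ by the martingale problem. Equating the two expansions eliminates it and leaves a martingale increment and two drift integrals. When $(s,u)$ runs along a line $s+u=r$, the two drift integrals sweep out the same triangle and cancel. What remains is the moment formula integrated over the horizon, and we differentiate.

The original proof, like that of Theorem~4.4.11 in \cite{EK}, has more stages. It forms the two-parameter function $f(s,u)=\E[p_s(\lambda_{t+u})1_A]$, argues that $f$ is absolutely continuous in each variable, and invokes Lemma~4.4.10 of \cite{EK}. That lemma gives $f(r,0)=f(0,r)$ for almost every $r$, so one more step is needed to reach a prescribed horizon. Here no regularity, or even integrability, of $p_s(\lambda_u)$ has to be established in the interior of the triangle. There is no auxiliary lemma and no exceptional set of horizons, and the proof is about as long as the original reduction to the lemma.

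The exchange of integrals over a triangle is not new. It is the computation behind the lemma of Ethier and Kurtz, and it reappears in the duality criterion for bounded functions of \citet[Theorem~E]{FV}. The need for continuity in the horizon in arguments of this kind was noted by \cite{AS}. Our simplification is to carry out the elimination path by path, before any expectation is taken. A different route is followed by \cite{BDK}, who assume that conditional expectations preserve polynomials instead of deriving this from a martingale problem.

Section~\ref{sec:op} recalls polynomial operators, Section~\ref{sec:proc} contains the moment formula and its proof, and Section~\ref{sec:ex} presents the two examples. The definitions are those of \cite{CS}, but none of their results is used in the proofs.

\subsection{Notation and basic definitions}

Let $B$ be a real Banach space. We write $B^{\otimes j}$ for its $j$-fold symmetric algebraic tensor product with a fixed crossnorm, so that $y^{\otimes j}$ has norm $\|y\|^j$. The dual space is $(B^{\otimes j})^*$, with norm $\|\cdot\|_{*j}$, and $B^{\otimes 0}=\R$. For $\vec a=(a_0,\dots,a_k)\in\bigoplus_{j=0}^k(B^{\otimes j})^*$ and $\vec m\in\bigoplus_{j=0}^k(B^{\otimes j})^{**}$ put $(\vec a\cdot\vec m):=\sum_{j=0}^k\langle a_j,m_j\rangle$. For $y\in B$ put $\overline y:=(1,y,\dots,y^{\otimes k})$.

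\section{Polynomials and polynomial operators}\label{sec:op}

A \emph{polynomial} of degree at most $k$ on $B$ is a function $p_{\vec a}(y):=(\vec a\cdot\overline y)$. Polynomials are continuous, and we denote the space of all of them by $P$. Given a subspace $D\subseteq B^*$, let $P^D$ be the algebra generated by the constants and the functions $\langle a,\cdot\rangle$, $a\in D$. Fix a state space $\Scal\subseteq B$.

\begin{definition}
A linear map $L:P^D\to P$ is \emph{$\Scal$-polynomial} if each $Lp$ agrees on $\Scal$ with a polynomial of degree at most $\deg(p)$. A \emph{$k$-th dual operator} is a linear map $L_k:\bigoplus_{j=0}^kD^{\otimes j}\to\bigoplus_{j=0}^k(B^{\otimes j})^*$, with components $L_k^j$, such that
\begin{equation}\label{dual}
Lp_{\vec a}(y)=(L_k\vec a\cdot\overline y),\qquad y\in\Scal .
\end{equation}
\end{definition}

If $L_k$ is closable, we keep the symbol $L_k$ for its closure and use \eqref{dual} to define $Lp_{\vec a}$ for all $\vec a$ in the domain $\Dcal(L_k)$ of the closure.

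\section{Polynomial processes}\label{sec:proc}

Fix a filtered probability space $(\Omega,\Fcal,(\Fcal_t)_{t\ge0},\P)$ and an $\Scal$-polynomial operator $L$.

\begin{definition}
An $\Scal$-valued process $\lambda$ with deterministic initial value is a \emph{polynomial process} corresponding to $L$ if $p(\lambda)$ is adapted for all $p\in P$ and if, for all $p\in P^D$, the processes $p(\lambda)$ and $Lp(\lambda)$ have c\`adl\`ag versions and
\begin{equation}\label{N}
N^p_u:=p(\lambda_u)-p(\lambda_0)-\int_0^uLp(\lambda_v)\,dv
\end{equation}
is a local martingale.
\end{definition}

We also use the notation \eqref{N} for $p=p_{\vec a}$ with $\vec a\in\Dcal(L_k)$. Whenever we integrate a function of several variables, its joint measurability is understood to be part of the hypothesis.

\subsection{Dual moment formula}

\begin{theorem}\label{main}
Let $\lambda$ be a polynomial process corresponding to $L$, let $L_k$ be a closable $k$-th dual operator, and fix $\vec a\in\Dcal(L_k)$ and $T\ge0$. Assume the following.
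\begin{enumerate}
\item\label{c1} There are $\vec a_s\in\Dcal(L_k)$, $s\in[0,T]$, with $\vec a_0=\vec a$ and
\[
(\vec a_s\cdot\overline y)=(\vec a\cdot\overline y)+\int_0^s(L_k\vec a_w\cdot\overline y)\,dw\qquad\text{for all }y\in\Scal,\ s\in[0,T].
\]
\item\label{c2} For each $s\in[0,T]$, the process $N^{p_{\vec a_s}}$ is a martingale on $[0,T]$.
\item\label{c3} $\displaystyle\int_0^T\E|Lp_{\vec a}(\lambda_u)|\,du<\infty$ \ and \ $\displaystyle\int_0^T\!\!\int_0^{T-s}\E|Lp_{\vec a_s}(\lambda_u)|\,du\,ds<\infty$.
\end{enumerate}
Then, for all $t\in[0,T]$,
\begin{equation}\label{formula}
\E\big[(\vec a\cdot\overline\lambda_T)\,\big|\,\Fcal_t\big]=(\vec a_{T-t}\cdot\overline\lambda_t).
\end{equation}
\end{theorem}

\begin{proof}
Write $p_s:=p_{\vec a_s}$, $q_s:=Lp_s$ and $N^s:=N^{p_s}$. By \eqref{N}, \ref{c2} and \ref{c3}, each $p_0(\lambda_u)$ is integrable. The case $t=T$ is trivial, so let $t<T$. By \ref{c1}, $s\mapsto p_s(\lambda_t)$ is continuous, so the sets $A_n:=\{\sup_{s\le T}|p_s(\lambda_t)|\le n\}\in\Fcal_t$ increase to $\Omega$. Fix $A\in\Fcal_t$ contained in some $A_n$, and put $\E_A[X]:=\E[X1_A]$.

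For $t\le u\le r\le T$, expand $p_{r-u}(\lambda_u)$ once by \ref{c1} and once by \eqref{N}. Equating the results gives
\begin{equation}\label{key}
p_0(\lambda_u)+\int_u^rq_{r-v}(\lambda_u)\,dv
=p_{r-u}(\lambda_t)+\int_t^uq_{r-u}(\lambda_v)\,dv+N^{r-u}_u-N^{r-u}_t .
\end{equation}
Apply $\E_A$, which removes the martingale increment, and integrate over $u\in[t,r]$. By \ref{c3} and Fubini's theorem the two drift terms yield the same finite number, since they differ only in the names of $u$ and $v$. Hence
\begin{equation}\label{integrated}
\int_t^r\E_A[p_0(\lambda_u)]\,du=\int_0^{r-t}\E_A[p_s(\lambda_t)]\,ds,\qquad r\in[t,T].
\end{equation}
The left integrand equals $\E_A[p_0(\lambda_t)]+\int_t^u\E_A[q_0(\lambda_v)]\,dv$ by \ref{c2} and \ref{c3}, so it is continuous. The right integrand is continuous by bounded convergence. Taking the left derivative at $r=T$ gives $\E_A[p_0(\lambda_T)]=\E_A[p_{T-t}(\lambda_t)]$. Thus \eqref{formula} holds almost surely on every $A_n$.
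\end{proof}

\begin{remark}\label{rem:strength}
Theorem~3.4 of \cite{CS} is the statement above with \eqref{printed} in place of \ref{c3}. Its proof uses, for all $t$ and $A\in\Fcal_t$, that $F(s,u):=\E_A[q_s(\lambda_u)]$ is integrable over $[0,T-t]\times[t,T]$ and that, on this square,
\[
\E_A\Big[\int_0^sq_w(\lambda_u)\,dw\Big]=\int_0^sF(w,u)\,dw,\qquad
\E_A\Big[\int_t^uq_s(\lambda_v)\,dv\Big]=\int_t^uF(s,v)\,dv .
\]
Theorem~\ref{main} remains true, with the same proof, if these properties are assumed instead of \ref{c3}. Indeed, the two identities evaluate the drift terms in \eqref{key}, and Fubini's theorem is then applied to $F$. The second identity at $s=0$ gives the integrability of $p_0(\lambda_u)$ and the continuity of $u\mapsto\E_A[p_0(\lambda_u)]$. So we cover every case in which the steps of the original proof are legitimate.
\end{remark}

\subsection{Bidual moment formula}

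The bidual moment formula \citep[Theorem~3.8]{CS} comes from taking expectations in \eqref{N} and involves no duality argument. The lemma of Ethier and Kurtz is however used a second time, in Corollary~3.13 there, to identify a solution of the bidual equation with the moments. The identity \eqref{key} replaces it here too.

\begin{corollary}
In the setting of Theorem~\ref{main}, let $\vec m_u\in\bigoplus_{j=0}^k(B^{\otimes j})^{**}$, $u\in[0,T]$, with $\vec m_0=\overline\lambda_0$. Suppose that $F(s,u):=(L_k\vec a_s\cdot\vec m_u)$ is integrable over $[0,T]^2$ and that
\[
(\vec a_s\cdot\vec m_u)=(\vec a\cdot\vec m_u)+\int_0^sF(w,u)\,dw=(\vec a_s\cdot\vec m_0)+\int_0^uF(s,v)\,dv,\qquad s,u\in[0,T].
\]
Then $\E[(\vec a\cdot\overline\lambda_T)]=(\vec a\cdot\vec m_T)$.
\end{corollary}

\begin{proof}
Put $s=r-u$ in the second equality and integrate over $u\in[0,r]$. The terms containing $F$ cancel, leaving $\int_0^r(\vec a\cdot\vec m_u)\,du=\int_0^r(\vec a_s\cdot\vec m_0)\,ds$. Both integrands are continuous, by the hypothesis at $s=0$ and at $u=0$. Hence $(\vec a\cdot\vec m_T)=(\vec a_T\cdot\overline\lambda_0)$, and Theorem~\ref{main} concludes the proof.
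\end{proof}

\subsection{Practical conditions for Theorem~\ref{main}}

We now check that the correction costs nothing in the known applications.

\begin{lemma}\label{lem:practical}
Condition \ref{c3} holds in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sup_{u\le T}\E[\|\lambda_u\|^k]<\infty$ and $\int_0^T\|L_k^j\vec a_s\|_{*j}\,ds<\infty$ for $j=0,\dots,k$.
\item $\sup_{s,u\le T}\E[(Lp_{\vec a_s}(\lambda_u))^2]<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), use $|Lp_{\vec a_s}(y)|\le(1+\|y\|^k)\sum_{j}\|L_k^j\vec a_s\|_{*j}$. The sum is finite at $s=0$ and integrable in $s$. In case (b), use the Cauchy--Schwarz inequality.
\end{proof}

\cite{CS} give three criteria for \eqref{printed}. Their Lemma~3.17, on which the VIX formulas rest, and their Remark~3.20 fall under (a). Their Lemma~3.22 is proved by way of the bound in (b).

\section{Examples}\label{sec:ex}

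This section shows that each half of \ref{c3} is needed, even when \eqref{printed} holds. It plays no role in the proof of Theorem~\ref{main}.

\subsection{Lifting to point masses}

Both examples are obtained by replacing a finite dimensional process with the point mass at its position. This makes every test function linear, in the spirit of \cite{CLS} and \cite{BDK}.

Let $E$ be a finite disjoint union of open subsets of $\R^d$, $d\le2$, and let $\omega$ be a positive continuous weight on $E$. Let $H$ be the Sobolev space with norm $\|f\|^2=\sum_{|\alpha|\le4}\int_E|\partial^\alpha f|^2\omega$. By the Sobolev embedding on small balls, $H$ embeds continuously into $C^2(E)$, with locally uniform convergence of derivatives. In particular $e\mapsto\delta_e\in H^*$ is continuous. Set $B:=H^*$, so that $B^*=H$, and $\Scal:=\{\delta_e:e\in E\}$.

Let $D\subseteq H$ be an algebra of smooth functions containing the constants. Let $\Gcal:D\to D$ be linear, with $\Gcal1=0$, and such that $\Gcal f_n\to0$ pointwise whenever $f_n\to0$ in $C^2(E)$. For $p\in P^D$ the function $\widehat p(e):=p(\delta_e)$ lies in $D$, and we define
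\[
Lp(y):=\langle\Gcal\widehat p,y\rangle .
\]
Then $Lp$ has degree at most one and vanishes for constant $p$, so $L$ is $\Scal$-polynomial. A first dual operator is $L_1(c,f)=(0,\Gcal f)$. It is closable, because $f_n\to0$ and $\Gcal f_n\to g$ in $H$ force $g=0$ pointwise.

Suppose that $Z$ is an adapted c\`adl\`ag process on $E$ with deterministic initial value, and that $f(Z_u)-\int_0^u\Gcal f(Z_r)\,dr$ is a local martingale for all $f\in D$. Then $\lambda:=\delta_Z$ is a polynomial process. For $\vec a_s=(0,f_s)$ with $f_s\in D$ we have $p_{\vec a_s}(\lambda_u)=f_s(Z_u)$ and $Lp_{\vec a_s}(\lambda_u)=\Gcal f_s(Z_u)$. Condition \ref{c1} then says that $\partial_sf_s=\Gcal f_s$ at each point of $E$, in integrated form.

\subsection{The position of the absolute value}

The first example uses the classical dipole solution of the heat equation (see \cite{W}).

\begin{example}
Let $E=\R$ and $\omega(x)=e^{-|x|}$, and let $D$ consist of the bounded smooth functions with bounded derivatives. Take $\Gcal f=\frac12f''$ and $Z=1+W$ for a Brownian motion $W$. Put
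\[
f_0:=0,\qquad f_s(x):=x\,s^{-3/2}e^{-x^2/(2s)},\quad s>0 .
\]
For each fixed $x$, including $x=0$, the map $s\mapsto f_s(x)$ is continuously differentiable on $[0,\infty)$ with derivative $\frac12f_s''(x)$. So \ref{c1} holds, and \ref{c2} holds because each $f_s'$ is bounded.

Since $f_s$ is a constant multiple of the space derivative of the heat kernel, $\E[\Gcal f_s(Z_u)]=\frac12f_{s+u}''(1)$ for $s>0$. This is bounded, so \eqref{printed} holds. The first integral in \ref{c3} is zero. Nevertheless, for $T>0$,
\[
\E[f_0(Z_T)]=0\ne f_T(1)=f_T(Z_0),
\]
so \eqref{formula} fails at $t=0$.
\end{example}

\subsection{The edge condition}

The second example satisfies \eqref{printed} even with the absolute value inside the expectation. It is built on the familiar martingale $1_{\{\tau>u\}}/(1-u)$, $u<1$, which is not uniformly integrable. Here $\tau$ is uniformly distributed on $(0,1)$.

\begin{example}
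Let $E=\{0,1\}\times\R\times(0,2)$, with points $(i,x,z)$, and let $\omega=e^{-|x|-1/z}$. Let $D$ consist of the smooth functions whose derivatives of each order $n\ge0$ are bounded by a constant times a power of $1/z$. Define
\begin{align*}
\Gcal f(0,x,z)&:=-(\partial_x+\partial_z)f(0,x,z)+\frac{f(1,x,z)-f(0,x,z)}{z},\\
\Gcal f(1,x,z)&:=-\partial_xf(1,x,z),
\end{align*}
and let $Z_u:=\big(1_{\{u\ge\tau\}},\,1-u,\,1-(u\wedge\tau)\big)$, with its natural filtration. The process $M_u:=1_{\{u\ge\tau\}}-\int_0^{u\wedge\tau}(1-r)^{-1}dr$ is a martingale of integrable variation, and for $f\in D$,
\[
f(Z_u)-f(Z_0)-\int_0^u\Gcal f(Z_r)\,dr=\int_0^uJ_f(1-r)\,dM_r,\qquad J_f(x):=f(1,x,x)-f(0,x,x).
\]
This is a local martingale, as one sees by stopping at time $1-1/n$ on $\{\tau>1-1/n\}$ and not stopping otherwise. It is a martingale if $J_f$ is bounded on $(0,1]$.

Choose a smooth $\Psi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $z>0$ put $\Phi(\rho,z):=\Psi(z/|\rho|)$ if $\rho\ne0$, and $\Phi(0,z):=1$. Then $\Phi$ is smooth and homogeneous of degree zero. Its derivatives of order $n\ge1$ vanish outside $\{|\rho|\le z\le2|\rho|\}$ and are bounded by $C_nz^{-n}$. Take $T=1$ and define $f_s\in D$ by
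\[
f_s(0,x,z):=\Phi(x-s,z)/z,\qquad f_s(1,x,z):=\Phi_z(x-s,z),
\]
where subscripts on $\Phi$ denote partial derivatives.

Direct differentiation gives $\partial_sf_s=\Gcal f_s$, hence \ref{c1}. The function $J_{f_s}(x)$ vanishes when $0<x\le|x-s|$. It is therefore zero for $s=0$ and bounded on $(0,1]$ for $s>0$, which gives \ref{c2}. For $u<1$, put $x=1-u$ and $\rho=x-s$. If $\rho\neq0$, then
\[
\E|\Gcal f_s(Z_u)|=|\Phi_\rho(\rho,x)|+\int_x^1|\Phi_{\rho z}(\rho,z)|\,dz\le\frac{C}{|\rho|}\,1_{\{x\le2|\rho|\}} .
\]
Integrating first in $x$ and then in $\rho\in[-1,1]$ yields $\int_0^1\!\int_0^1\E|\Gcal f_s(Z_u)|\,ds\,du\le4C$. Thus \eqref{printed} and the second half of \ref{c3} hold. However,
\[
f_0(Z_1)=\Phi_z(0,1-\tau)=0,\qquad f_1(Z_0)=\Phi(0,1)=1,
\]
so \eqref{formula} again fails at $t=0$. The obstruction is the loss of continuity on the left of \eqref{integrated}: $\E[f_0(Z_u)]$ equals $1$ for $\frac12\le u<1$ and drops to $0$ at $u=1$.
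\end{example}

\end{document}
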